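\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{A Shooting Method in Arnold Diffusion: Short Proofs for Weak Torsion and Multiple Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a diffeomorphism have a normally hyperbolic cylinder with weak twist, and a homoclinic channel with small splitting. Clarke, Fejoz and Gu\`ardia used correctly aligned windows to prove that chains of almost invariant tori in the cylinder are shadowed by orbits, with a polynomial time estimate, and that this remains true when slow variables are added. We give a short proof of both theorems, with the same exponents. The orbit solves a shooting problem in which each mismatch is cancelled by one unknown. Four elementary estimates and one application of Brouwer's theorem give the solution.
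\end{abstract}

\section{Introduction}

In Arnold's mechanism of instability \cite{Arnold}, the actions of a nearly integrable system drift along orbits that follow a chain of tori joined by heteroclinic connections. In the modern form of the mechanism, the tori lie in a normally hyperbolic cylinder and the connections are described by the scattering map \cite{DLS}. Once a chain is known, one has to find an orbit that follows it and estimate the time this takes.

Several tools are available for this step. The shadowing lemmas of \cite{GT,GLS} ask little of the inner dynamics, but the time spent near the cylinder at one step must be large in terms of the times spent at other steps. The recent lemma of \cite{ADGR} has uniform times and applies to finite sequences. The anti-integrable limit treats chains of invariant tori of symplectic maps \cite[Section 5.5]{BT}.

The method of correctly aligned windows \cite{Easton,ZG} needs neither invariant tori nor a symplectic structure. Gidea and de la Llave applied it to two-dimensional cylinders with uniform twist \cite{GL}. Clarke, Fejoz and Gu\`ardia \cite{CFG} extended their argument to any even dimension, to weak twist, and to systems with slow variables in which no transversality is known. They used the result to prove instability in the four-body problem \cite{CFG2}. Their proof modifies the Fenichel coordinates, places four windows at each link of the chain, and solves sixteen inequalities between the sizes of these windows.

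The aim of this paper is to prove the two theorems of \cite{CFG} directly.
\begin{itemize}
\item The only results we quote are the existence of Fenichel coordinates and Brouwer's fixed point theorem. We use no windows, degree computations, cone fields or inclination lemma.
\item The passages near the cylinder and the homoclinic excursions are solved for together, so there is no gluing step.
\item The argument tolerates small errors at every iterate. The theorem with slow variables therefore follows in a few lines, with an explicit order of averaging.
\end{itemize}

The geometric mechanism is not new. It is the combination of transversality and torsion found in \cite{Easton,CG,GL,CFG}. Prescribing stable coordinates at the start of a passage and unstable ones at its end is Shilnikov's idea \cite{Shilnikov}, and it is used in Fenichel coordinates in \cite{GT}. Solving all the matching equations of a chain at once by a topological argument is how the basic theorem on windows is proved in \cite{ZG}. Multiple shooting along homoclinic chains is used numerically in \cite{ADGR}. Our contribution is a choice of unknowns for which these equations can be solved by inspection.

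\section{Set-up, Assumptions, and Results}

\subsection{Definitions}\label{sec:defs}

Let $F$ be a $C^4$ diffeomorphism of a Riemannian manifold $M$ of dimension $2(m+n)$, depending on a small parameter $\epsilon>0$. Let $\Lambda\simeq\T^n\times[0,1]^n$, where $\T=\R/\mathbb Z$, be an invariant $C^4$ submanifold with coordinates $x=(q,p)$. Write $f=F|_\Lambda$, and call the tori $\LL(p^*)=\{p=p^*\}\subset\Lambda$ \emph{leaves}.

We suppose that $\Lambda$ is \emph{normally hyperbolic with a large spectral gap}. That is, there are an invariant splitting $T_\Lambda M=T\Lambda\oplus E^s\oplus E^u$, with $E^{s,u}$ of rank $m$, and positive constants $\lambda_+<\lambda_0^4<1<\mu_0^4<\mu_-$ such that
\[
\|DF|_{E^s}\|\le\lambda_+,\qquad \|DF^{-1}|_{E^u}\|\le\mu_-^{-1},\qquad
\lambda_0|w|\le|Df^{\pm1}w|\le\mu_0|w|\quad(w\in T\Lambda).
\]
The manifolds $W^{s,u}(\Lambda)$ are then invariantly foliated by the strong fibres $W^{s,u}(x)$, $x\in\Lambda$. Let $\pi^{s,u}:W^{s,u}(\Lambda)\to\Lambda$ be the projections along the fibres.

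We use the following classical fact \cite{Fenichel,HPS,JT}. Near $\Lambda$ there are $C^2$ \emph{Fenichel coordinates} $(x,s,u)$ in which
\begin{equation}\label{eq:fenichel}
W^s_{\rm loc}(x)=\{(x,s,0)\},\qquad W^u_{\rm loc}(x)=\{(x,0,u)\},
\end{equation}
and in which $\|\partial_sF^s\|$ and $\|(\partial_uF^u)^{-1}\|$ are bounded on $\Lambda$ by a constant less than $1$. Superscripts denote the components of a map. As in \cite{CFG} we write $s,u\in\R^m$; for nontrivial bundles see Remark \ref{rem:bundles}.

A \emph{homoclinic channel} is a piece $\Gamma$ of transverse intersection of $W^s(\Lambda)$ and $W^u(\Lambda)$, disjoint from $\Lambda$, on which $\pi^s$ and $\pi^u$ are diffeomorphisms onto their images. Its \emph{scattering map} is
\[
S=\pi^s\circ(\pi^u|_\Gamma)^{-1}:U\to\Lambda,\qquad U=\pi^u(\Gamma).
\]

\subsection{Statement of Theorem \ref{thm:1}}

The hypotheses of \cite{CFG} are the following. Here $\sigma,\tau,\upsilon\ge0$, and all constants are independent of $\epsilon$.
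\begin{itemize}
\item[{[A1]}] There is a homoclinic channel $\Gamma$. At each of its points, every unit normal to $W^s(\Lambda)$ makes an angle at least $C\epsilon^\sigma$ with every unit normal to $W^u(\Lambda)$.
\item[{[A2]}] The inner map is $f(q,p)=(q+g(p),p)+O(\epsilon^k)$ in the $C^1$ sense, with $Dg=O(1)$ and $(Dg)^{-1}=O(\epsilon^{-\tau})$.
\item[{[A3]}] The image under $S$ of each leaf crosses all the leaves $\LL(p)$ with $p$ in some ball of radius $c_*\epsilon^\upsilon$, at an angle at least $C\epsilon^\upsilon$.
\end{itemize}

\begin{definition}
A \emph{chain} is a finite or infinite sequence of leaves $\LL_j=\LL(p_j^*)$ joined by such crossings. Thus there are points $y_j=(q_j,p_j^*)\in U$ such that $S(\LL_j\cap U)$ meets $\LL_{j+1}$ at $S(y_j)$ with an angle at least $C\epsilon^\upsilon$, and $|p^*_{j+1}-p_j^*|$ is of order $\epsilon^\upsilon$.
\end{definition}

Different links may use different branches of $S$. Put
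\[
\rho=\max\{2\sigma,2\upsilon,\tau\}.
\]
The exponents above are meant to be the only sources of degeneracy as $\epsilon\to0$. This is left implicit in the statements of \cite{CFG}, and we spell it out.
\begin{itemize}
\item[{[U1]}] The hyperbolicity rates do not depend on $\epsilon$. The first two derivatives of $F^{\pm1}$, of $g$, and of the Fenichel chart and its inverse are bounded. The channel enters any given neighbourhood of $\Lambda$ in $W^s_{\rm loc}(\Lambda)$, and in $W^u_{\rm loc}(\Lambda)$, after a bounded number of forward, respectively backward, iterates.
\item[{[U2]}] For some $c_0>0$, the set $U$ contains the boxes
\[
D_j=\{|q-q_j|\le c_0\epsilon^{\rho-\upsilon},\ |p-p_j^*|\le c_0\epsilon^\rho\}.
\]
On the part of $\Gamma$ above them, $\pi^s|_\Gamma$ and $\pi^u|_\Gamma$ have inverses with bounded differentials, and $D^2S$ is bounded on them.
\end{itemize}
All bounds are needed only on a fixed compact neighbourhood of $\Lambda$ and of the orbits of $\Gamma$.

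\begin{theorem}[{\cite[Theorem 2.9]{CFG}}]\label{thm:1}
In this setting, suppose that $k\ge2(\rho+\tau)+1$. Fix $\eta>0$ and let $\epsilon$ be small enough. For every chain $(\LL_j)_{j\ge1}$ there are points $z_j\in M$ and an integer $n_*$ of order $\epsilon^{-\rho-\tau}$ such that
\[
z_{j+1}=F^{n_*}(z_j),\qquad d(z_j,\LL_j)<\eta\qquad\text{for all }j.
\]
The time this orbit takes to move a distance of order $1$ in $p$ is at least of order $\epsilon^{-\rho-\tau-\upsilon}$. It is of exactly that order if the chain covers the distance in $O(\epsilon^{-\upsilon})$ links.
\end{theorem}

\begin{remark}\label{rem:uniform}
The proof in \cite{CFG} relies on [U1] and [U2] as well. Condition [U1] appears there through the constants $R,R'$ and the choice $N_i,M_i=O(1)$.

In place of [U2], Section 5.2 of \cite{CFG} uses a stronger property. The transition map $\psi$ between the charts carried along $W^u(\Lambda)$ and $W^s(\Lambda)$ is taken to be $C^2$-bounded. Its differential at the homoclinic point is taken not to couple $x$ with $(s,u)$, and to satisfy $(\partial_u\psi^u)^{-1}=O(\epsilon^{-\sigma})$ and $(\partial_q\psi^p)^{-1}=O(\epsilon^{-\upsilon})$.

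To see that this gives [U2], let $c_1$ be small. Within distance $c_1\epsilon^\sigma$ of the homoclinic point, $\partial_x\psi^u$ and $\partial_u\psi^x$ are $O(c_1\epsilon^\sigma)$. By the implicit function theorem, the channel $\{\psi^u(x,0,u)=0\}$ extends over a ball of that radius as a graph $u=h(x)$, with $Dh=O(c_1)$ and $D^2h=O(\epsilon^{-\sigma})$. Hence $S(x)=\psi^x(x,0,h(x))$ satisfies
\[
(DS)^{\pm1}=O(1),\qquad D^2S=O(1)+\partial_u\psi^x\,D^2h=O(1).
\]
Since $\rho-\upsilon\ge\sigma$, the ball contains $D_j$ when $c_0$ is small. Moreover, $D_j$ is no larger than the central factor of the window that \cite{CFG} places at this point.
\end{remark}

\subsection{Statement of Theorem \ref{thm:2}}

Let $\Sigma=\T^{\ell_1}\times[0,1]^{\ell_2}$ have coordinates $(\theta,\xi)$, and let $\Psi=(G,\phi)$ be a $C^4$ diffeomorphism of $M\times\Sigma$ with the following properties.
\begin{itemize}
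\item[{[B1]}] $G(z,\theta,\xi)=\widetilde G(z;\xi)+O(\epsilon^L)$, and the maps $\widetilde G(\cdot\,;\xi)$ satisfy the hypotheses of Theorem \ref{thm:1}. The bounds in [U1] now include $\partial_\xi\widetilde G$.
\item[{[B2]}] The $\xi$-component of $\phi(z,\theta,\xi)$ is $\xi+O(\epsilon^L)$.
\end{itemize}
We need these error terms to be small only in $C^0$.

\begin{theorem}[{\cite[Theorem 2.11]{CFG}}]\label{thm:2}
Fix $\eta>0$ and $K\in\mathbb N$. Suppose that $L\ge K+3(\rho+\tau)+1$, and let $\epsilon$ be small enough. Let $\xi_1^*\in[0,1]^{\ell_2}$, and let $\LL_1,\dots,\LL_N$ be a chain for $\widetilde G(\cdot\,;\xi_1^*)$ with $N\le\epsilon^{-K}$. Then there are points $w_1,\dots,w_N\in M\times\Sigma$, where $w_1$ has $\xi$-component $\xi_1^*$, such that
\[
w_{j+1}=\Psi^{n_*}(w_j),\qquad d\bigl(w_j,\LL_j\times\T^{\ell_1}\times\{\xi_1^*\}\bigr)<\eta .
\]
The integer $n_*$ and the time estimate are as in Theorem \ref{thm:1}.
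\end{theorem}

In \cite{CFG} the value of $\xi$ on the target torus may change with $j$, and the tori are drawn on an invariant manifold that is $O(\epsilon^L)$-close to $\Lambda\times\Sigma$. That version follows at once from the one above.

\subsection{Heuristic Description of the Proof}

The orbit should alternate between passages of $T$ iterates near a leaf and excursions along $\Gamma$. We follow the dynamics forwards, but whenever a coordinate threatens to leave its intended range, we overwrite it by an unknown that lies in that range. This produces a pseudo-orbit with four kinds of jump. Each jump responds strongly to one unknown chosen just before it.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Jump & Cancelled by & Because of\\
\hline
$u$, during a passage & the previous $u$ & normal expansion\\
$q$, on departure & $p$ on arrival & twist [A2]\\
$p$, on arrival & $q$ on departure & transversality [A3]\\
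$u$, on arrival & $u$ on departure & splitting [A1]\\
\hline
\end{tabular}
\end{center}
Solving each equation for its own unknown maps a product of balls into itself, and a fixed point of this map is a true orbit.

Section \ref{sec:estimates} gives the estimates for one iterate and for one excursion. Sections \ref{sec:proof1} and \ref{sec:proof2} prove the two theorems.

\section{Coordinates and Estimates}\label{sec:estimates}

\subsection{One Iterate near the Cylinder}

Let $\NN=\{(x,s,u):x\in\Lambda,\ |s|\le2r,\ |u|\le2r\}$.

\begin{lemma}\label{lem:local}
There is $\lambda\in(0,1)$ such that, if $r$ is small, every $z=(q,p,s,u)\in\NN$ satisfies
\begin{gather*}
F^x(z)=(q+g(p),p)+O\bigl(\epsilon^k+\min\{|s|,|u|\}\bigr),\\
|F^s(z)|\le\lambda|s|,\qquad F^u(z)=A(z)u,
\end{gather*}
where the matrix $A(z)$ is continuous in $z$ and $\|A(z)^{-1}\|\le\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:fenichel} and the invariance of the foliations, $F(x,s,0)$ has the form $(f(x),*,0)$ and $F(x,0,u)$ has the form $(f(x),0,*)$. The first formula follows from the mean value theorem and [A2]. Moreover,
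\[
F^s(z)=\Bigl(\int_0^1\partial_sF^s(x,ts,u)\,dt\Bigr)s,\qquad
F^u(z)=\Bigl(\int_0^1\partial_uF^u(x,s,tu)\,dt\Bigr)u,
\]
and the two matrices are within $O(r)$ of their values at $(x,0,0)$.
\end{proof}

Fix such an $r$, small enough that $d((x,s,u),x)\le\eta/4$ on $\NN$. By [U1], there is $\nu$ independent of $\epsilon$ such that
\[
F^{-\nu}(\Gamma)\subset\{s=0,\ |u|\le r/2\},\qquad F^{\nu}(\Gamma)\subset\{u=0,\ |s|\le r/2\}.
\]
An excursion is described by the map $\Phi=F^{2\nu}$, which is $C^2$-bounded.

\subsection{Choice of Scales}

For a small constant $c>0$, put
\[
\delta=c^2\epsilon^\rho,\qquad \gamma=c\,\epsilon^{\rho-\upsilon},\qquad
T=\lceil c^{-3}\epsilon^{-\rho-\tau}\rceil,\qquad \beta=T^{-2}.
\]
Until the end of Section \ref{sec:cancel}, the constants in $O(\cdot)$ may depend on $r$ and $\nu$, but not on $c$, $\epsilon$ or the chain. We choose $c$ small in terms of these constants, and then $\epsilon$ small in terms of $c$. The definition of $\rho$ and the inequality $k>2(\rho+\tau)$ give
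\begin{gather}
\epsilon^k\le\beta\le\delta^2,\qquad T\beta=T^{-1}\le c\,\epsilon^\tau\delta,\label{eq:scales1}\\
\gamma^2\le\delta=c\,\epsilon^\upsilon\gamma,\qquad \delta\le c^2\min\{\epsilon^\sigma,\epsilon^\tau\}.\label{eq:scales2}
\end{gather}
The hyperbolic coordinates will be bounded by the numbers $R_i=r\lambda^i+\beta\le2r$. Since $R_{i+1}-\lambda R_i=(1-\lambda)\beta$, and since $T\ge c^{-3}$ is large,
\begin{equation}\label{eq:radii}
\lambda R_i+O(c\beta)\le R_{i+1}\quad(i\ge0),\qquad R_i\le2\beta\quad(i\ge T/2).
\end{equation}

\subsection{One Excursion along the Channel}

Let $q_j^-=q_j-\nu g(p_j^*)$, and let $q_{j+1}^+$ be the angle of $f^\nu(S(y_j))$. These are the approximate angles of departure and arrival for the $j$-th link. Define
\[
X_j=\{(q_j^-+\alpha,p):|\alpha|\le\gamma,\ |p-p_j^*|\le2\delta\},\qquad B_j=\partial_qS^p(y_j).
\]

\begin{lemma}\label{lem:global}
There are continuous functions $h_j:X_j\to\R^m$ and $H_j:X_j\to GL(m,\R)$ with
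\[
|h_j|\le r/2,\qquad H_j^{-1}=O(\epsilon^{-\sigma}),
\]
such that the following holds. If $z=(x,s,h_j(x)+v)$, where $x=(q_j^-+\alpha,p)\in X_j$, $|s|\le2\beta$ and $|v|\le\delta$, then
\begin{align*}
\Phi^q(z)&=q_{j+1}^++O(\gamma),&\Phi^p(z)&=p_{j+1}^*+B_j\alpha+O(\delta),\\
|\Phi^s(z)|&\le r/2+O(\delta),&\Phi^u(z)&=H_j(x)v+O(\delta^2).
\end{align*}
Moreover $B_j^{-1}=O(\epsilon^{-\upsilon})$.
\end{lemma}

\begin{proof}
By [A2] and $\epsilon^k\le\delta$, the point $y=f^\nu(x)$ equals $(q_j+\alpha,p_j^*)+O(\delta)$, so it lies in $D_j$. The point $z^0=F^{-\nu}\circ(\pi^u|_\Gamma)^{-1}(y)$ belongs to $W^u_{\rm loc}(x)$. We write it as $z^0=(x,0,h_j(x))$. By the choice of $\nu$ and by [U2], we have $|h_j|\le r/2$, $Dh_j=O(1)$, and
\begin{equation}\label{eq:onchannel}
\Phi(z^0)=\bigl(f^\nu(S(y)),s',0\bigr),\qquad|s'|\le r/2.
\end{equation}
Taylor's formula gives $S(y)=S(y_j)+O(\gamma)$ and
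\begin{equation}\label{eq:taylor}
S^p(y)=p_{j+1}^*+B_j\alpha+O(\gamma^2+\delta)=p_{j+1}^*+B_j\alpha+O(\delta).
\end{equation}
The map $f^\nu$ is Lipschitz and changes $p$ by $O(\epsilon^k)$, and $\Phi(z)=\Phi(z^0)+O(\delta)$. This proves the formulas for $\Phi^q$, $\Phi^p$ and $\Phi^s$. With $H_j(x)=\partial_u\Phi^u(z^0)$ we also get
\[
\Phi^u(z)=H_j(x)v+O(|s|+|v|^2)=H_j(x)v+O(\delta^2).
\]

It remains to express the two angle conditions in coordinates. Near $z^0$, the two invariant manifolds are $\{s=0\}$ and $\{\Phi^u=0\}$. For a unit row vector $\ell$, the covector $\ell\,D\Phi^u(z^0)$ is normal to the second and has length of order $1$. The map $F^{-\nu}$ distorts angles by a bounded factor. So by [A1], the restriction of this covector to $\{s=0\}$ has length at least a constant times $\epsilon^\sigma$. Differentiating $\Phi^u(x,0,h_j(x))=0$ shows that the restriction is $\ell H_j\,(-Dh_j,\mathrm{Id})$. As $Dh_j=O(1)$, we obtain $H_j^{-1}=O(\epsilon^{-\sigma})$.

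Finally, for a unit vector $a\in\R^n$, the vector $DS(y_j)(a,0)$ is tangent to $S(\LL_j\cap U)$ and has length of order $1$ by [U2]. It makes an angle at least $C\epsilon^\upsilon$ with $\LL_{j+1}$. Its $p$-component $B_ja$ therefore has length at least a constant times $\epsilon^\upsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Put $n_*=T+2\nu$, and define the compact sets
\[
\NN_j=\{z\in\NN:|p-p_j^*|\le\delta\}.
\]
Every point of $\NN_j$ is within $\eta/4+O(\delta)\le\eta/2$ of $\LL_j$. Both theorems will follow from the next statement. For Theorem \ref{thm:1} the reader may take $\Sigma$ to be a point and $G=F$.

\begin{proposition}\label{prop:main}
Let $\Sigma$ be a topological space, and let $\Psi=(G,\phi)$ be a continuous self-map of $M\times\Sigma$ with $d(G(z,\omega),F(z))\le c\beta$ for all $(z,\omega)$. Let $\LL_1,\dots,\LL_{J+1}$ be a chain and let $\omega_1\in\Sigma$. Then there is $z_1\in M$ such that
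\[
\Psi^{(j-1)n_*}(z_1,\omega_1)\in\NN_j\times\Sigma\qquad(1\le j\le J+1).
\]
\end{proposition}

On the sets that we use, the $M$-components of $\Psi$ and $\Psi^{2\nu}$ are $F+O(c\beta)$ and $\Phi+O(c\beta)$. In particular, the formulas of Lemma \ref{lem:global} remain true with $\Psi^{2\nu}$ in place of $\Phi$. The $\Sigma$-component starts at $\omega_1$, is updated by $\phi$ at every iterate and is never overwritten. We omit it from the notation.

\subsection{Construction of a Pseudo-Orbit}

For $1\le j\le J$, the unknowns are vectors $I_j,\alpha_j\in\R^n$ and $v_j,u_{j,0},\dots,u_{j,T-1}\in\R^m$ with
\begin{equation}\label{eq:unknowns}
|I_j|\le\delta,\qquad|\alpha_j|\le\gamma,\qquad|v_j|\le\delta,\qquad|u_{j,t}|\le R_{T-t}.
\end{equation}
They range over a finite product $\mathcal B$ of closed balls. Set $I_{J+1}=0$, $u_{J+1,0}=0$ and $q_1^+=0$.

Starting from $z_{1,0}=(q_1^+,\,p_1^*+I_1,\,0,\,u_{1,0})$, we define points $z_{j,t}=(q_{j,t},p_{j,t},s_{j,t},u_{j,t})$ as follows.
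\begin{enumerate}
\item \emph{Passage.} For $1\le t<T$, obtain $z_{j,t}$ from $\Psi(z_{j,t-1})$ by replacing $u$ with the unknown $u_{j,t}$.
\item \emph{Departure.} Obtain $z_{j,T}$ from $\Psi(z_{j,T-1})$ by replacing $q$ with $q_j^-+\alpha_j$, and then replacing $u$ with
\[
u_{j,T}:=h_j(x_{j,T})+v_j,\qquad x_{j,T}=(q_j^-+\alpha_j,\,p_{j,T}).
\]
\item \emph{Arrival.} Obtain $z_{j+1,0}$ from $\Psi^{2\nu}(z_{j,T})$ by replacing $p$ with $p_{j+1}^*+I_{j+1}$ and $u$ with $u_{j+1,0}$.
\end{enumerate}

We check by induction on $j$ that this makes sense. Suppose that
\begin{equation}\label{eq:start}
|s_{j,0}|\le R_0,\qquad q_{j,0}=q_j^++O(\gamma),
\end{equation}
as is the case for $j=1$. Lemma \ref{lem:local} and \eqref{eq:radii} give, successively for $t=0,\dots,T$, the bound $|s_{j,t}|\le R_t$. Since $|u_{j,t}|\le R_{T-t}$ for $t<T$, and one of $t$ and $T-t$ is at least $T/2$, we have $\min\{|s_{j,t}|,|u_{j,t}|\}\le2\beta$. Thus each iterate of the passage acts on $(q,p)$ by
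\begin{equation}\label{eq:step}
(q,p)\longmapsto(q+g(p),p)+O(\beta).
\end{equation}
Consequently
\begin{equation}\label{eq:action}
p_{j,t}=p_j^*+I_j+O(T\beta)\qquad(0\le t\le T),
\end{equation}
and by \eqref{eq:scales1} this is within $2\delta$ of $p_j^*$. So the passage stays in $\NN$, and $x_{j,T}\in X_j$. Also
\[
|s_{j,T}|\le R_T\le2\beta,\qquad|u_{j,T}|\le r/2+\delta\le R_0 .
\]
Lemma \ref{lem:global} therefore applies to $z_{j,T}$, and it gives \eqref{eq:start} for $j+1$, with a constant that does not depend on $j$.

All the points $z_{j,t}$ are thus defined and continuous on $\mathcal B$, and $z_{j,0}\in\NN_j$ for $1\le j\le J+1$.

\subsection{Cancelling the Jumps}\label{sec:cancel}

A \emph{jump} is the value of a coordinate before it is overwritten, minus its value afterwards. We pair the jumps bijectively with the unknowns \eqref{eq:unknowns}, and write the jump paired with an unknown $w$ in the form
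\begin{equation}\label{eq:form}
P\,w+e,\qquad\text{with }|P^{-1}e|\text{ at most the radius of the ball of }w.
\end{equation}
Here the invertible matrix $P$ and the vector $e$ are continuous functions on $\mathcal B$.

\medskip\noindent
\emph{The jump in $u$ at $z_{j,t+1}$, for $0\le t<T$, is paired with $u_{j,t}$.} By Lemma \ref{lem:local} it equals $A(z_{j,t})u_{j,t}+e$, where $e=-u_{j,t+1}+O(c\beta)$. By \eqref{eq:radii},
\[
|P^{-1}e|\le\lambda R_{T-t-1}+O(c\beta)\le R_{T-t}.
\]

\medskip\noindent
\emph{The jump in $q$ at $z_{j,T}$ is paired with $I_j$.} This jump lies in $\T^n$, so we first lift it. The angular errors in \eqref{eq:start} and \eqref{eq:step} are small, so they are continuous $\R^n$-valued functions on $\mathcal B$. Let $\chi_j\in[0,1)^n$ represent the constant $q_j^++Tg(p_j^*)-q_j^-$. The jump is then the class modulo $\mathbb Z^n$ of the continuous function
\[
\chi_j-\alpha_j+O(\gamma)+\sum_{t=0}^{T-1}\bigl(g(p_{j,t})-g(p_j^*)+O(\beta)\bigr).
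\]
By \eqref{eq:action}, each term of the sum is $Dg(p_j^*)I_j+O(\delta^2+T\beta)$. Since $T^2\beta=1$, the lifted jump equals $T\,Dg(p_j^*)I_j+e$ with $e=O(1+T\delta^2)$. By [A2], \eqref{eq:scales1} and \eqref{eq:scales2},
\[
|P^{-1}e|=O\bigl(\epsilon^{-\tau}T^{-1}+\epsilon^{-\tau}\delta^2\bigr)=O(c\delta)\le\delta .
\]

\medskip\noindent
\emph{The jump in $p$ at $z_{j+1,0}$ is paired with $\alpha_j$.} By Lemma \ref{lem:global} and $|I_{j+1}|\le\delta$, it equals $B_j\alpha_j+e$ with $e=O(\delta)$. Hence
\[
|P^{-1}e|=O(\epsilon^{-\upsilon}\delta)=O(c\gamma)\le\gamma .
\]

\medskip\noindent
\emph{The jump in $u$ at $z_{j+1,0}$ is paired with $v_j$.} By Lemma \ref{lem:global} and $|u_{j+1,0}|\le R_T\le2\delta^2$, it equals $H_j(x_{j,T})v_j+e$ with $e=O(\delta^2)$. Hence
\[
|P^{-1}e|=O(\epsilon^{-\sigma}\delta^2)=O(c^2\delta)\le\delta .
\]

\medskip
This establishes \eqref{eq:form}. Replacing every unknown $w$ by the corresponding $-P^{-1}e$ therefore defines a continuous map $\mathcal B\to\mathcal B$. By Brouwer's theorem it has a fixed point. There all the jumps vanish, so the points $z_{j,t}$ lie on one orbit of $\Psi$. Taking $z_1=z_{1,0}$ proves Proposition \ref{prop:main}. \qed

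\subsection{Infinite Chains and the Diffusion Time}\label{sec:infinite}

The constant $c$ is now fixed, so $n_*$ is of order $\epsilon^{-\rho-\tau}$. Given an infinite chain, consider the sets
\[
\{z\in M:F^{(j-1)n_*}(z)\in\NN_j\text{ for }1\le j\le J+1\},\qquad J\ge1.
\]
They are compact and nested, and they are nonempty by Proposition \ref{prop:main}. Choose $z_1$ in their intersection and put $z_j=F^{(j-1)n_*}(z_1)$. Then $d(z_j,\LL_j)\le\eta/2$ for all $j$.

The action of $z_j$ is within $\delta\le\epsilon^\upsilon$ of $p_j^*$, so it changes by $O(\epsilon^\upsilon)$ at each link. A displacement of order $1$ thus needs a number of links at least of order $\epsilon^{-\upsilon}$, and each link takes exactly $n_*$ iterates. This gives both assertions about the time, and proves Theorem \ref{thm:1}. \qed

\begin{remark}\label{rem:bundles}
If $E^s$ or $E^u$ is not trivial, then $s$ and $u$ are vectors in the fibres, and nearby fibres are compared by parallel transport. Lift each passage to $\R^n\times[0,1]^n$, over which both bundles have continuous orthonormal frames, and perform the replacements in these frames. The matrices $A$ and $H_j$ are multiplied by continuous orthogonal matrices. The proof is unaffected, since \eqref{eq:form} only requires $P$ to be continuous.
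\end{remark}

\begin{remark}
Apart from the inequality $\rho\ge\max\{\sigma,\upsilon,\tau\}$, the value of $\rho$ and the bound on $D^2S$ were used only to control the quadratic term in \eqref{eq:taylor}. For that it suffices that $\partial_q^2S^p=O(\epsilon^{2\upsilon-\rho})$ on $D_j$. The proof therefore works for any $\rho\ge\max\{\sigma,\upsilon,\tau\}$ with this property, provided the boxes $D_j$ and the condition on $k$ are taken with that $\rho$. Two cases are worth noting.
\begin{itemize}
\item If $S^p-p=O(\epsilon^\upsilon)$ in $C^2$, as is usual in Melnikov theory, one may take $\rho=\max\{\sigma,\upsilon,\tau\}$. For $\sigma=\upsilon=1$ and $\tau=0$, the time is then $\epsilon^{-2}$ instead of $\epsilon^{-3}$.
\item If the bound on $D^2S$ is removed from [U2], differentiating $\Phi^u(x,0,h_j(x))=0$ twice gives $D^2h_j=O(\epsilon^{-\sigma})$. Then $D^2S=O(\epsilon^{-\sigma})$ by \eqref{eq:onchannel}, and one may take $\rho=\max\{\sigma+2\upsilon,\tau\}$.
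\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

Let $F=\widetilde G(\cdot\,;\xi_1^*)$ and $b=\epsilon^{2(\rho+\tau)+1/2}$. Let $\Pi$ be the nearest-point retraction of $[0,1]^{\ell_2}$ onto its convex subset $\{|\xi-\xi_1^*|\le b\}$, and define
\[
\Psi'(z,\theta,\xi)=\bigl(G(z,\theta,\Pi(\xi)),\ \phi(z,\theta,\xi)\bigr).
\]
By [B1], the first component of $\Psi'$ is within $O(\epsilon^L+b)=O(b)$ of $F(z)$. This is less than $c\beta$ for small $\epsilon$, because $c\beta$ is of order $\epsilon^{2(\rho+\tau)}$. Apply Proposition \ref{prop:main} to $\Psi'$, with $J=N-1$ and $\omega_1=(0,\xi_1^*)$. We obtain points $w_j\in\NN_j\times\Sigma$ with $w_{j+1}=(\Psi')^{n_*}(w_j)$.

This orbit segment has fewer than $Nn_*=O(\epsilon^{-K-\rho-\tau})$ iterates. By [B2], along it
\[
|\xi-\xi_1^*|=O(\epsilon^{L-K-\rho-\tau})=O(\epsilon^{2(\rho+\tau)+1})\le b .
\]
So $\Pi(\xi)=\xi$ throughout, and the segment is an orbit of $\Psi$. The distance from $w_j$ to $\LL_j\times\T^{\ell_1}\times\{\xi_1^*\}$ is at most $\eta/2+b<\eta$. The time estimate follows as in Section \ref{sec:infinite}. \qed

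\begin{thebibliography}{99}

\bibitem{ADGR} R.~L. Anderson, A.~Delshams, M.~Gidea and P.~Roldan. Effective shadowing of transition maps for a Hamiltonian saddle-center-center equilibrium. arXiv:2610.16404, 2026.

\bibitem{Arnold} V.~I. Arnold. Instability of dynamical systems with several degrees of freedom. \emph{Soviet Math. Dokl.}, 5:581--585, 1964.

\bibitem{BT} S.~Bolotin and D.~Treschev. The anti-integrable limit. \emph{Russian Math. Surveys}, 70:975--1030, 2015. arXiv:1601.06093.

\bibitem{CFG} A.~Clarke, J.~Fejoz and M.~Gu\`ardia. Topological shadowing methods in Arnold diffusion: weak torsion and multiple time scales. \emph{Nonlinearity}, 36:426--457, 2023. Statement and section numbers refer to arXiv:2204.14135v1.

\bibitem{CFG2} A.~Clarke, J.~Fejoz and M.~Gu\`ardia. Why are inner planets not inclined? \emph{Publ. Math. IH\'ES}, 141:1--98, 2025.

\bibitem{CG} J.~Cresson and C.~Guillet. Hyperbolicity versus partial-hyperbolicity and the transversality-torsion phenomenon. arXiv:math/0601701, 2006.

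\bibitem{DLS} A.~Delshams, R.~de la Llave and T.~M. Seara. Geometric properties of the scattering map of a normally hyperbolic invariant manifold. \emph{Adv. Math.}, 217:1096--1153, 2008.

\bibitem{Easton} R.~W. Easton. Orbit structure near trajectories biasymptotic to invariant tori. In \emph{Classical Mechanics and Dynamical Systems}, pages 55--67. Dekker, 1981.

\bibitem{Fenichel} N.~Fenichel. Asymptotic stability with rate conditions, I and II. \emph{Indiana Univ. Math. J.}, 23:1109--1137, 1974, and 26:81--93, 1977.

\bibitem{GT} V.~Gelfreich and D.~Turaev. Arnold diffusion in a priori chaotic symplectic maps. \emph{Comm. Math. Phys.}, 353:507--547, 2017.

\bibitem{GL} M.~Gidea and R.~de la Llave. Topological methods in the instability problem of Hamiltonian systems. \emph{Discrete Contin. Dyn. Syst.}, 14:295--328, 2006.

\bibitem{GLS} M.~Gidea, R.~de la Llave and T.~M. Seara. A general mechanism of diffusion in Hamiltonian systems: qualitative results. \emph{Comm. Pure Appl. Math.}, 73:150--209, 2020.

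\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583. Springer, 1977.

\bibitem{JT} C.~K. R.~T. Jones and S.-K. Tin. Generalized exchange lemmas and orbits heteroclinic to invariant manifolds. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 2:967--1023, 2009.

\bibitem{Shilnikov} L.~P. Shilnikov. On a Poincar\'e--Birkhoff problem. \emph{Math. USSR-Sb.}, 3:353--371, 1967.

\bibitem{ZG} P.~Zgliczy\'nski and M.~Gidea. Covering relations for multidimensional dynamical systems. \emph{J. Differential Equations}, 202:32--58, 2004.

\end{thebibliography}

\end{document}
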